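\documentclass{amsart}
\usepackage{amssymb,enumerate,stmaryrd,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}[1]{{}^t\!#1}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
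\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rint}{int}

\title[Markov partitions and the volume of Rauzy boxes]{Nonstationary Markov Partitions and the Volume of Rauzy Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnoux, Berth\'e, Minervino, Steiner, and Thuswaldner showed that Rauzy boxes form generating nonstationary Markov partitions for almost all sequences of toral automorphisms in a shift satisfying the Pisot condition, provided that the shift contains a suitable periodic sequence. Their proof builds on an extensive theory of $\cS$-adic Rauzy fractals. We give a short proof that uses none of this theory.

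The total volume of the Rauzy boxes cannot decrease under the shift, so it is almost surely constant along orbits. It would increase strictly if two overlapping boxes had a common descendant, and this rules out overlaps. The same argument shows that every sufficiently long acceleration admits such Markov partitions under the Pisot condition alone, with one explicit choice of substitutions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Markov partitions turn a hyperbolic toral automorphism into a shift of finite type \cite{Sin68,Bow70}. Arnoux and Fisher \cite{AF05} developed a version of this theory for \emph{mapping families}, such as
\begin{equation}\tag{$*$}\label{eq:star}
\cdots\xrightarrow{M_{-2}^{-1}} \TT_{-1}\xrightarrow{M_{-1}^{-1}} \TT_{0}\xrightarrow{M_{0}^{-1}} \TT_{1}\xrightarrow{M_{1}^{-1}} \cdots,
\end{equation}
where each $\TT_n$ is a copy of $\RR^d/\ZZ^d$ and each $M_n$ is a nonnegative integer matrix of determinant~$\pm1$. They treated the families that the classical continued fraction algorithm produces for $d=2$. Arnoux, Berth\'e, Minervino, Steiner, and Thuswaldner \cite{ABMST} passed to arbitrary dimension. They regard the $M_n$ as incidence matrices of substitutions, and their atoms are \emph{Rauzy boxes}, which are suspensions of $\cS$-adic Rauzy fractals. The core results of their monograph are \cite[Theorems~D, E, and~F]{ABMST}. We give self-contained proofs of all three.

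\subsection{Earlier work}
The main difficulty is to show that the Rauzy boxes tile~$\RR^d$. In \cite{ABMST}, one first verifies almost everywhere the property PRICE, a conjunction of five conditions on the sequence of substitutions. By the theory in \cite{BST19}, the Rauzy fractals then have boundaries of measure zero and form a multiple tiling. An effective coincidence condition from \cite{BST23} reduces the multiplicity to one. The generating property and the result on accelerations need two further results, namely \cite[Lemma~5.11 and Proposition~5.9]{BST23}. For finite sets of substitutions, Pytheas Fogg and No\^us \cite{PFN} have another route to tilings, based on seed points and on topologies on the integer half-space.

\subsection{Discussion of the main results}
We state the results informally here. Their exact forms are Theorems~\ref{t:markov}, \ref{t:metric}, and~\ref{t:accel}.

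\begin{thmA}
If the Rauzy boxes of a two-sided primitive sequence of substitutions are compact and tile~$\RR^d$, then they define a generating nonstationary Markov partition of~\eqref{eq:star} and a symbolic model as a nonstationary edge shift.
\end{thmA}

\begin{thmB}
Suppose that an ergodic shift of sequences of substitutions satisfies the Pisot condition and contains a periodic Pisot sequence with positive range and pure discrete spectrum. Then Theorem~A applies to almost every sequence, and \eqref{eq:star} is eventually Anosov.
\end{thmB}

\begin{thmC}
Suppose that an ergodic shift of sequences of matrices satisfies the Pisot condition. For each large~$q$, group the matrices into products of length~$q$ and realize each product by the cutting sequences of its columns. Then the conclusions of Theorem~B hold almost everywhere.
\end{thmC}

Theorems~A and~B are Theorems~D and~E of \cite{ABMST}, with the same hypotheses. Theorem~C is stronger than the exact form of Theorem~F proved there, which assumes a periodic Pisot sequence with positive range and gives some~$q$ and some choice of substitutions.

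The idea of the proof is as follows. Let $V_n$ be the total volume of the Rauzy boxes of level~$n$. Cutting and restacking the boxes of level $n{+}1$ gives those of level~$n$, so $V_n\le V_{n+1}$. As the shift preserves a probability measure, equality holds almost surely, and restacked pieces never overlap. Each box is indexed by a unit lattice segment, which the substitutions replace by a broken line. If two boxes overlap and their broken lines share a segment, then two restacked pieces do overlap. It is therefore enough to find one level at which all overlapping boxes lead to a shared segment. A long run of a substitution with pure discrete spectrum provides such a level, and so does one long step made of cutting sequences.

Several ingredients have earlier sources. For a single substitution, volumes were compared by means of the Perron--Frobenius theorem in \cite{AI01,SW02}; invariance of the measure takes over this role here. The link between shared segments and tilings is due to Ito and Rao \cite{IR06} and to Barge and Kwapisz \cite{BK06}. Proposition~\ref{p:coinc} is known (see \cite{BK06,CS03} and \cite[Lemma~4.9]{BST23}), and our proof of it adapts arguments of Host \cite{Hos86} and Solomyak \cite{Sol97}. The use of long periodic runs and of positive range comes from \cite{BST23}, as does the idea of tailoring a substitution to a long product of matrices. Lemma~\ref{l:return} is a quantitative variant of the relation between letter coboundaries and the extension graph of the empty word; see \cite{BCE26}. Almost extremal words, as in Lemma~\ref{l:shrink}, are familiar from the Gottschalk--Hedlund theorem and from convergence proofs such as those in \cite{BST19,BST23}. None of these results is assumed below. Apart from elementary facts, we use only the theorems of Oseledets, Birkhoff, Kronecker, and Perron--Frobenius.

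\subsection{Outline}
Section~\ref{sec:boxes} contains the definitions and the basic properties of Rauzy boxes. Theorems~A, B, and~C are proved in Sections~\ref{sec:markov}, \ref{sec:metric}, and~\ref{sec:accel}, respectively. Section~\ref{sec:conclude} translates them to continued fraction algorithms.

\section{Sequences of substitutions and Rauzy boxes}\label{sec:boxes}

In this section we recall the objects of \cite{ABMST} and prove the restacking and covering properties of Rauzy boxes. We also establish a lemma on return words that will be used twice.

\subsection{Matrices, substitutions, and broken lines}
Fix $d\ge2$ and $\cA=\{1,\dots,d\}$. Norms and distances refer to the maximum norm on~$\RR^d$, and vectors are compared coordinatewise. We write $\be_a$ for the unit vectors, $\bone$ for their sum, $\bl(w)\in\NN^d$ for the vector counting the letters of a word~$w$, and $p\preceq w$ if $p$ is a prefix of~$w$. All shift maps are called~$\Sigma$. Let $\cM_d$ be the set of nonnegative integer $d{\times}d$ matrices of determinant~$\pm1$. Let $\cS_d$ be the set of substitutions~$\sigma$ on~$\cA$ whose incidence matrix~$M_\sigma$, with columns $\bl(\sigma(b))$, lies in~$\cM_d$.

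For $\bsigma=(\sigma_n)\in\cS_d^\ZZ$, put $M_n=M_{\sigma_n}$, $\sigma_{[k,n)}=\sigma_k\circ\cdots\circ\sigma_{n-1}$, and $M_{[k,n)}=M_k\cdots M_{n-1}$. The sequence is \emph{primitive} if for each~$k$ some $M_{[k,n)}$ is positive. It is \emph{two-sided primitive} if, in addition, for each~$n$ some $M_{[k,n)}$ is positive. The entries of $M_{[k,n)}$ then tend to infinity as $n\to\infty$ and as $k\to-\infty$, respectively. Nonzero vectors $\bu$ and~$\bv$ are \emph{generalized right and left eigenvectors} if
\[
\bigcap_{n\ge0}M_{[0,n)}\RR_{\ge0}^d=\RR_{\ge0}\bu,\qquad
\bigcap_{n\ge0}\tr{M}_{[-n,0)}\RR_{\ge0}^d=\RR_{\ge0}\bv .
\]
Those of $\Sigma^n\bsigma$ are then given by $\bu_0=\bu$, $\bv_0=\bv$, $\bu_n=M_n\bu_{n+1}$, and $\bv_{n+1}=\tr{M}_n\bv_n$. Primitivity implies that $\bu_n$ is positive. Two-sided primitivity implies that $\bv_n$ is positive as well, and that $\bu_n\to\bzero$ and $\bv_{-n}\to\bzero$ as $n\to\infty$.

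The \emph{language} $\cL^{(n)}$ consists of the factors of the words $\sigma_{[n,m)}(b)$ with $m>n$ and $b\in\cA$. Let $X_{\bsigma}$ be the set of $\omega\in\cA^\ZZ$ whose factors all lie in~$\cL^{(0)}$. Suppose that $\bsigma$ is primitive. Then a given word of~$\cL^{(0)}$ occurs in $\sigma_{[0,m)}(b)$ for all~$b$ once $m$ is large. Hence it occurs with bounded gaps in every element of the nonempty set~$X_{\bsigma}$.

A \emph{segment} is a pair $(\by,a)\in\ZZ^d\times\cA$, thought of as the step from $\by$ to $\by+\be_a$. The \emph{broken line} of $\omega\in\cA^\ZZ$ consists of the segments $(\by_j(\omega),\omega_j)$, $j\in\ZZ$, where $\by_0(\omega)=\bzero$ and $\by_{j+1}(\omega)=\by_j(\omega)+\be_{\omega_j}$. A substitution maps a segment to the finite broken line
\[
\sigma(\by,b)=\{(M_\sigma\by+\bl(p),a) : pa\preceq\sigma(b)\}.
\]
This action respects composition, and it maps the broken line of~$\omega$ to that of~$\sigma(\omega)$.

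Put $E_{[k,n)}=\{(a,p,b): a,b\in\cA,\ pa\preceq\sigma_{[k,n)}(b)\}$ and $E_n=E_{[n,n+1)}$. We view $(a,p,b)\in E_n$ as an edge from~$a$ at level~$n$ to~$b$ at level $n{+}1$. The elements $(a,p,b)$ of $E_{[k,n)}$ correspond bijectively to the paths $e_j=(a_j,p_j,a_{j+1})\in E_j$, $k\le j<n$, with $a_k=a$ and $a_n=b$. Here $p=\sigma_{[k,n-1)}(p_{n-1})\cdots\sigma_k(p_{k+1})\,p_k$, so that
\begin{equation}\label{e:prefix}
\bl(p)=\sum_{j=k}^{n-1}M_{[k,j)}\bl(p_j).
\end{equation}

\subsection{Rauzy boxes and restacking}
Let $\bsigma$ be primitive with generalized right and left eigenvectors. Let $\pi_n$ be the projection onto $\bv_n^\perp$ along~$\bu_n$, and put $\tilde\pi_n=\mathrm{id}-\pi_n$. We call $\langle\bv_n,\bx\rangle$ the \emph{height} of~$\bx$ at level~$n$. The map $M_{[k,n)}$ carries heights and projections at level~$n$ to those at level~$k$. We write $\llbracket\bx\rrbracket$ for the straight segment from $\bzero$ to~$\bx$.

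\begin{definition}[Rauzy fractals and boxes]
Let $W_n(a)$ be the set of words~$p$ such that $pa\preceq\sigma_{[n,m)}(b)$ for infinitely many pairs $(m,b)$. The \emph{Rauzy fractals} and \emph{Rauzy boxes} of level~$n$ are
\[
\cR_n(a)=\overline{\{\pi_n\bl(p):p\in W_n(a)\}},\qquad
\hR_n(a)=\tilde\pi_n\llbracket\be_a\rrbracket-\cR_n(a)\qquad(a\in\cA).
\]
For $e=(a,p,b)\in E_{[k,n)}$, put
\[
\hR_k(e)=\tilde\pi_k\llbracket\be_a\rrbracket-\pi_k\bl(p)-M_{[k,n)}\cR_n(b).
\]
\end{definition}

The \emph{box of the segment} $s=(\by,a)$ at level~$n$ is $B_n(s)=\by+\hR_n(a)$. It is a cylinder in the direction~$\bu_n$. Its base is $\pi_n\by-\cR_n(a)$, and its heights range from that of~$\by$ to that of $\by+\be_a$. Two distinct segments \emph{overlap at level~$n$} if their boxes meet in a set of positive volume.

\begin{definition}[Tiling condition]
The sequence $\bsigma$ satisfies the \emph{tiling condition} if it is primitive, has generalized right and left eigenvectors, and at every level the boxes cover~$\RR^d$ and no two segments overlap.
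\end{definition}

\begin{lemma}[Restacking]\label{l:restack}
For $k<n$ and fixed $a\in\cA$ and $b\in\cA$, respectively, we have
\begin{align}
\hR_k(a)&=\bigcup_{e=(a,p,b)\in E_{[k,n)}}\hR_k(e),\label{e:stack}\\
M_{[k,n)}\hR_n(b)&=\bigcup_{e=(a,p,b)\in E_{[k,n)}}\big(\bl(p)+\hR_k(e)\big).\label{e:cut}
\end{align}
The term $\bl(p)+\hR_k(e)$ is the slab of $M_{[k,n)}\hR_n(b)$ between the heights of $\bl(p)$ and $\bl(pa)$, so the second union is disjoint in measure. Moreover, each path $e=(e_k,\dots,e_{n-1})$ satisfies
\begin{equation}\label{e:nest}
M_{[k,j)}^{-1}\hR_k(e)\subset\hR_j(e_j)+\ZZ^d\qquad(k\le j<n).
\end{equation}
\end{lemma}

\begin{proof}
Let $m\ge n$. Then $p''a\preceq\sigma_{[k,m)}(c)$ holds if and only if $p''=\sigma_{[k,n)}(p')\,p$ with $(a,p,b)\in E_{[k,n)}$ and $p'b\preceq\sigma_{[n,m)}(c)$. A given word~$p''$ has only finitely many decompositions of this form. Hence
\begin{equation}\label{e:W}
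W_k(a)=\{\sigma_{[k,n)}(p')\,p:(a,p,b)\in E_{[k,n)},\ p'\in W_n(b)\}.
\end{equation}
Projecting and taking closures shows that $\cR_k(a)$ is the union of the sets $\pi_k\bl(p)+M_{[k,n)}\cR_n(b)$, which gives~\eqref{e:stack}. Next,
\[
\bl(p)+\hR_k(e)=\tilde\pi_k\big(\bl(p)+\llbracket\be_a\rrbracket\big)-M_{[k,n)}\cR_n(b).
\]
For fixed~$b$, the intervals $\tilde\pi_k(\bl(p)+\llbracket\be_a\rrbracket)$ subdivide $M_{[k,n)}\tilde\pi_n\llbracket\be_b\rrbracket$, which gives~\eqref{e:cut}. For the same two reasons, deleting the last edge of a path can only enlarge $\hR_k(e)$, and $\bl(p_k)+\hR_k(e)\subset M_k\hR_{k+1}(e_{k+1},\dots,e_{n-1})$. Repeating these two steps proves~\eqref{e:nest}.
\end{proof}

\begin{lemma}[Covering]\label{l:cover}
Assume that the Rauzy fractals are compact.
\begin{enumerate}[\upshape(i)]
\item For each~$n$, the vectors $\bl(w)$, $w\in\cL^{(n)}$, stay at bounded distance from $\RR\bu_n$.
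\item The boxes of level~$n$ cover~$\RR^d$ if and only if $\bu$ has rationally independent coordinates. In this case every $\cR_n(a)$ has positive measure in~$\bv_n^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $m>n$, some $W_m(b_m)$ contains the empty word. By~\eqref{e:W}, we have $p\in W_n(a)$ whenever $pa\preceq\sigma_{[n,m)}(b_m)$. By primitivity, every word of $\cL^{(n)}$ is a factor of such a~$p$, and (i) follows.

For these $p$ and~$a$, the box $B_n(\bl(p),a)$ contains $\tilde\pi_n(\bl(p)+\llbracket\be_a\rrbracket)$. Thus the union of the boxes of level~$n$ contains $\RR_{\ge0}\bu_n+\ZZ^d$. This union is locally finite, hence closed. If the coordinates of~$\bu$, or equivalently of~$\bu_n$, are rationally independent, then it equals $\RR^d$ by Kronecker's theorem. Conversely, if $\xi\in\ZZ^d\setminus\{\bzero\}$ is orthogonal to~$\bu_n$, then $\langle\xi,\cdot\rangle$ takes only integer values on the boxes, so they do not cover.

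Finally, choose $m$ such that $M_{[n,m)}$ is positive. If the boxes of level~$m$ cover, then some $\cR_m(b)$ has positive measure. Every $\cR_n(a)$ contains a translate of $M_{[n,m)}\cR_m(b)$.
\end{proof}

\subsection{Return words}
A \emph{return word} of a language~$\cL$ is a nonempty word~$r$ such that $ra\in\cL$, where $a$ is the first letter of~$r$.

\begin{lemma}\label{l:return}
Let $\bsigma$ be primitive, with a generalized right eigenvector~$\bu$ whose coordinates are rationally independent. Let $N:\ZZ^d\to\RR_{\ge0}$ be even and subadditive, with $N(\bzero)=0$. If $N(\bl(r))\le\varepsilon$ for all return words $r$ of~$\cL^{(0)}$, then $N(\bl(w))\le2d\varepsilon$ for all $w\in\cL^{(0)}$.
\end{lemma}

\begin{proof}
Fix $\omega\in X_{\bsigma}$. Join two integers $i<j$ by an edge if $\omega_i=\omega_j$ or $\omega_{i-1}=\omega_{j-1}$. In both cases, $\by_j(\omega)-\by_i(\omega)=\bl(r)$ for a return word~$r$. This graph is a union of $2d$ cliques, and a shortest path uses at most one edge of each. Since every $w\in\cL^{(0)}$ occurs in~$\omega$, it suffices to show that the graph is connected.

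A connected component~$\Gamma$ has the form $\Gamma=\{j:\omega_j\in\cA'\}=\{j:\omega_{j-1}\in\cA''\}$ with $\cA',\cA''\subset\cA$. The integer linear form $\xi(\bx)=\sum_{a\in\cA'}x_a-\sum_{a\in\cA''}x_a$ satisfies $\xi(\be_{\omega_j})=1_\Gamma(j)-1_\Gamma(j{+}1)$. By telescoping, $|\xi(\bl(w))|\le1$ for all $w\in\cL^{(0)}$. Taking $w=\sigma_{[0,m)}(1)$ with $m\to\infty$ gives $\xi(\bu)=0$. Hence $\xi=0$, which means that $\Gamma=\ZZ$.
\end{proof}

\section{Nonstationary Markov partitions for mapping families}\label{sec:markov}

We now prove Theorem~A. Write $f$ for the map on $\coprod_n\TT_n$ that equals $M_n^{-1}:\TT_n\to\TT_{n+1}$ on~$\TT_n$.

\begin{definition}[Nonstationary Markov partition]
For each $n\in\ZZ$, let $\cP_n=(P_n(e))_{e\in E_n}$ be a family of disjoint open subsets of~$\TT_n$ whose closures cover~$\TT_n$. For arbitrary $e_j\in E_j$, put
\[
U(e_k,\dots,e_m)=\bigcap_{j=k}^{m}f^{k-j}P_j(e_j)\subset\TT_k .
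\]
Then $(\cP_n)$ is a \emph{nonstationary Markov partition} if $U(e_k,\dots,e_m)$ is nonempty whenever all $U(e_j,e_{j+1})$, $k\le j<m$, are nonempty. It is \emph{generating} if, for every sequence $(e_j)_{j\in\ZZ}$ and every~$n$, the set
\begin{equation}\label{e:psi}
\bigcap_{N>|n|}\overline{f^{n+N}U(e_{-N},\dots,e_N)}\subset\TT_n
\end{equation}
has at most one point.
\end{definition}

We use the atoms
\[
P_n(e)=\rint\hR_n(e)\bmod\ZZ^d\qquad(e\in E_n).
\]
A point of $\TT_n$ is \emph{generic} if its orbit under~$f$ avoids all the sets $\partial\hR_j(e)\bmod\ZZ^d$ with $j\in\ZZ$ and $e\in E_j$. Let $\Omega^{(n)}$ be the compact space of bi-infinite paths $(e_j)_{j\in\ZZ}$, with the origin placed at level~$n$. The maps $\Sigma:\Omega^{(n)}\to\Omega^{(n+1)}$ form the \emph{nonstationary edge shift} of~$\bsigma$. It is a \emph{symbolic model} of~\eqref{eq:star} if \eqref{e:psi} defines continuous surjections $\psi_n:\Omega^{(n)}\to\TT_n$ such that $f\circ\psi_n=\psi_{n+1}\circ\Sigma$ and each generic point has exactly one preimage. We will see that almost all points are generic, so this is a measurable conjugacy.

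\begin{lemma}\label{l:shrink}
Let $\bsigma$ satisfy the tiling condition with compact Rauzy fractals. Then, for all $n$ and~$b$, the diameter of $M_{[n,m)}\cR_m(b)$ tends to~$0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
We may take $n=0$. Let $\xi$ be a coordinate of~$\pi_0$, and let $\varepsilon>0$. By Lemma~\ref{l:cover}, $S=\sup_{w\in\cL^{(0)}}\xi(\bl(w))$ is finite. Choose $w\in\cL^{(0)}$ with $\xi(\bl(w))>S-\varepsilon$. For large~$m$, this word occurs in $\sigma_{[0,m)}(a)$ for every letter~$a$.

Let $r$ be a return word of $\cL^{(m)}$ with first letter~$a$. Then $\sigma_{[0,m)}(ra)$ contains two occurrences of~$w$ at distance $|\sigma_{[0,m)}(r)|$. The factor running from the start of the first to the end of the second has letter count $M_{[0,m)}\bl(r)+\bl(w)$. Hence $\xi(M_{[0,m)}\bl(r))<\varepsilon$. For large~$m$, the same holds with $-\xi$ in place of~$\xi$.

By Lemma~\ref{l:cover}, the coordinates of $\bu_m$ are rationally independent. So Lemma~\ref{l:return} applies to $\Sigma^m\bsigma$ and $N(\bt)=|\xi(M_{[0,m)}\bt)|$. Since $\pi_0M_{[0,m)}=M_{[0,m)}\pi_m$, it gives $M_{[0,m)}\cR_m(b)\subset[-2d\varepsilon,2d\varepsilon]^d$ for large~$m$.
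\end{proof}

\begin{theorem}\label{t:markov}
Let $\bsigma\in\cS_d^\ZZ$ satisfy the tiling condition with compact Rauzy fractals. Then $(\cP_n)$ is a nonstationary Markov partition of~\eqref{eq:star}. If $\bsigma$ is two-sided primitive, then this partition is generating and the edge shift is a symbolic model of~\eqref{eq:star}.
\end{theorem}

\begin{proof}
Apply $M_n$ to the tiling of level $n{+}1$. By~\eqref{e:cut}, the integer translates of the compact sets $\hR_n(e)$, $e\in E_n$, tile~$\RR^d$. A boundary point of one tile lies in a second tile, so the boundaries have measure zero. Hence the $P_n(e)$ are disjoint, their closures cover~$\TT_n$, and almost all points are generic. A generic $\bx\in\TT_k$ has a unique \emph{itinerary} $(e_j)_{j\in\ZZ}$, defined by $f^{j-k}(\bx)\in P_j(e_j)$.

For a path $e=(e_k,\dots,e_m)$, put $C(e)=\hR_k(e)\bmod\ZZ^d$. By~\eqref{e:stack}, these closed sets cover~$\TT_k$. By~\eqref{e:nest}, the itinerary of a generic point of $C(e)$ agrees with~$e$ from $k$ to~$m$. Thus itineraries are paths, and $U(e)$ and $C(e)$ contain the same generic points. Generic points are dense in every open set. So $U(e_k,\dots,e_m)$ is empty unless $(e_k,\dots,e_m)$ is a path, and $U(e)\subset C(e)$ for every path~$e$.

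Suppose that all $U(e_j,e_{j+1})$, $k\le j<m$, are nonempty. Then $e=(e_k,\dots,e_m)$ is a path. The cylinder $\hR_k(e)$ has the same height as $\hR_k(e_k)$, which is positive because $P_k(e_k)\ne\emptyset$. Its base has positive measure by Lemma~\ref{l:cover}. So $C(e)$ contains a generic point, and $U(e)\ne\emptyset$. This is the Markov property.

Now let $\bsigma$ be two-sided primitive. All cylinders then have positive height, so $U(e)\neq\emptyset$ for every finite path~$e$. Let $e=(e_{-N},\dots,e_N)$ be a path from $a$ to~$b$. Then $f^{n+N}C(e)$ is the image in~$\TT_n$ of a translate of $J-M_{[n,N+1)}\cR_{N+1}(b)$, where $J\subset\RR\bu_n$ is an interval of height $\langle\bv_{-N},\be_a\rangle$. By Lemma~\ref{l:shrink} and $\bv_{-N}\to\bzero$, its diameter tends to~$0$, uniformly in~$e$. So the partition is generating, and $\psi_n$ is well defined and continuous.

The relation $f\circ\psi_n=\psi_{n+1}\circ\Sigma$ is immediate from~\eqref{e:psi}. A generic point is the image of its itinerary and of no other path. The image of $\psi_n$ is thus compact and dense, so $\psi_n$ is onto.
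\end{proof}

\section{Metric results on nonstationary Markov partitions}\label{sec:metric}

This section is devoted to Theorem~B. We first collect the consequences of the Pisot condition. Then we prove the tiling criterion that is the key to Theorems~B and~C, and we verify it after long runs of a substitution with pure discrete spectrum.

\subsection{The Pisot condition}
Let $D$ be a shift invariant subset of $\cM_d^\ZZ$ or $\cS_d^\ZZ$, and let $\nu$ be an ergodic invariant Borel probability measure on~$D$. The system $(D,\Sigma,\nu)$ satisfies the \emph{Pisot condition} if $\log\lVert M_0\rVert$ is integrable and the Lyapunov exponents of the products $\tr{M}_{[0,n)}$ satisfy $\vartheta_1>0>\vartheta_2$. Oseledets' theorem \cite[Theorem~3.4.1]{Arn98} then provides, almost surely, a hyperplane~$H$ with
\begin{equation}\label{e:osel}
\limsup_{n\to\infty}\tfrac1n\log\lVert\tr{M}_{[0,n)}|_H\rVert\le\vartheta_2 .
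\end{equation}

The family~\eqref{eq:star} is \emph{eventually Anosov} for the splitting $\RR\bu_n\oplus\bv_n^\perp$ if the following holds for each~$n$. As $k\to\infty$, the maps $M_{[n,k)}^{-1}$ send $\bu_n$ to~$\bzero$ and the unit sphere of $\bv_n^\perp$ uniformly to infinity. As $k\to-\infty$, the maps $M_{[k,n)}$ send $\bu_n$ to infinity and that sphere uniformly to~$\bzero$.

We write $\bM_q=(M_{[nq,(n+1)q)})_{n\in\ZZ}$ for the $q$-fold blocking of $\bM=(M_n)$, and we put
\[
\delta(k,n)=\max_{\lVert\bx\rVert\le1}\dist(M_{[k,n)}\bx,\RR\bu_k)\qquad(k\le n).
\]

\begin{lemma}\label{l:pisot}
Assume the Pisot condition and fix $0<\beta<-\vartheta_2$. Almost every~$\bM$ has the following properties.
\begin{enumerate}[\upshape(i)]
\item It is two-sided primitive and has generalized eigenvectors $\bu$ and~$\bv$, both with rationally independent coordinates.
\item For each~$k$, we have $\delta(k,n)=O(e^{-\beta n})$ as $n\to\infty$.
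\item The family~\eqref{eq:star} is eventually Anosov.
\item For each $q\ge1$, every sequence of substitutions with incidence matrices~$\bM_q$ has compact Rauzy fractals.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=\bu^\perp$ in~\eqref{e:osel}. The Euclidean distance from $M_{[0,n)}\bx$ to $\RR\bu$ is the maximum of $\langle\tr{M}_{[0,n)}\xi,\bx\rangle$ over Euclidean unit vectors $\xi\in H$. This gives $\delta(0,n)=O(e^{-\beta n})$. If $\xi\in H$ is an integer vector, then the integer vectors $\tr{M}_{[0,n)}\xi$ tend to~$\bzero$, so $\xi=\bzero$. Thus $\bu$ has rationally independent coordinates.

In particular, $\RR\bu$ contains no nonzero integer vector. The columns of $M_{[0,n)}$ are nonzero nonnegative integer vectors approaching this line, so they tend to infinity along it. Hence $\bu$ is positive after a change of sign, $M_{[0,n)}$ is positive for large~$n$, and the nested cones $M_{[0,n)}\RR_{\ge0}^d$ shrink to $\RR_{\ge0}\bu$.

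The products $M_{[-n,0)}$ form a cocycle over~$\Sigma^{-1}$. It has the same exponents, since $M_{[-n,0)}$ and $M_{[0,n)}$ have the same distribution. The same argument therefore yields~$\bv$, positivity of $M_{[-n,0)}$ for large~$n$, and $\lVert M_{[-n,0)}|_{\bv^\perp}\rVert\to0$. Almost surely, all this applies to every shift of~$\bM$, which proves (i) and~(ii).

In~(iii), the assertions on $\bu_n$ follow from two-sided primitivity, and contraction of $\bv_n^\perp$ in the past was just shown. Expansion in the future follows from $\dist(\bx,\RR\bu_n)\le\delta(n,k)\lVert M_{[n,k)}^{-1}\bx\rVert$.

For $q=1$, \eqref{e:prefix} gives $\dist(\bl(p),\RR\bu_k)\le\sum_{j\ge k}\delta(k,j)\lVert M_j\rVert$ for all $p\in W_k(a)$. The series converges because $\log\lVert M_j\rVert=o(j)$ by Birkhoff's theorem. The same estimate applies to~$\bM_q$, and (iv) follows.
\end{proof}

\subsection{The volume of the Rauzy boxes}

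\begin{definition}[Synchronizing level]
A level~$n$ is \emph{synchronizing} for~$\bsigma$ if there is $k<n$ such that $\sigma_{[k,n)}(s)\cap\sigma_{[k,n)}(s')\ne\emptyset$ for all segments $s,s'$ that overlap at level~$n$.
\end{definition}

\begin{proposition}\label{p:volume}
Let $\nu$ be a shift invariant Borel probability measure on~$\cS_d^\ZZ$, not necessarily ergodic. Suppose that almost every~$\bsigma$ has property~{\upshape(i)} of Lemma~\ref{l:pisot} and compact Rauzy fractals. Then almost every~$\bsigma$ that has a synchronizing level satisfies the tiling condition.
\end{proposition}

\begin{proof}
Put
\[
V_n(\bsigma)=\sum_{a\in\cA}\vol\hR_n(a)=V_0(\Sigma^n\bsigma)<\infty .
\]
This is a Borel function, since $\dist(\bz,\cR_n(a))$ is a countable infimum of Borel functions of $(\bsigma,\bz)$. It equals the average number of boxes of level~$n$ that contain a point. The boxes cover~$\RR^d$ by Lemma~\ref{l:cover}. So $V_n\ge1$, with equality if and only if no two segments overlap at level~$n$.

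By \eqref{e:stack}, \eqref{e:cut}, and unimodularity,
\begin{equation}\label{e:mono}
V_k\le\sum_{e\in E_{[k,n)}}\vol\hR_k(e)=V_n\qquad(k<n).
\end{equation}
The bounded functions $\arctan V_k$ and $\arctan V_n$ have the same integral. Hence, almost surely, all $V_n$ are equal, and the union~\eqref{e:stack} is disjoint in measure.

Let $n$ be a synchronizing level of such a sequence, with $k$ as in the definition. Suppose that $s=(\by,b)$ and $s'=(\by',b')$ overlap at level~$n$. Their images under $\sigma_{[k,n)}$ share a segment $(\bz,a)$. Thus
\[
\bz=M_{[k,n)}\by+\bl(p)=M_{[k,n)}\by'+\bl(p')
\]
for some $e=(a,p,b)$ and $e'=(a,p',b')$ in $E_{[k,n)}$, and $e\ne e'$ because $s\ne s'$. By Lemma~\ref{l:restack}, the sets $\bz+\hR_k(e)$ and $\bz+\hR_k(e')$ are the slabs cut from $M_{[k,n)}B_n(s)$ and $M_{[k,n)}B_n(s')$ by one and the same interval of heights. This interval has length $\langle\bv_k,\be_a\rangle>0$, and the two bases meet in positive measure. So $\hR_k(e)\cap\hR_k(e')$ has positive volume, a contradiction.

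Therefore $V_n=1$, and then $V_j=1$ for all~$j$.
\end{proof}

\subsection{Pure discrete spectrum and coincidences}
A substitution $\tau\in\cS_d$ is \emph{Pisot} if the characteristic polynomial of~$M_\tau$ is the minimal polynomial of a Pisot number. It has \emph{pure discrete spectrum} if the shift $(X,\Sigma)$ of the constant sequence~$(\tau)$ is uniquely ergodic, with invariant measure~$\mu$, and its eigenfunctions span $L^2(\mu)$.

\begin{proposition}\label{p:coinc}
Let $\tau\in\cS_d$ be Pisot with pure discrete spectrum, and put $M=M_\tau$. Let $s=(\by,a)$ and $s'=(\by',b)$ be segments. For all large~$m$, one of the following holds:
\[
M^m(\by+\be_a)\le M^m\by',\qquad M^m(\by'+\be_b)\le M^m\by,\qquad\tau^m(s)\cap\tau^m(s')\ne\emptyset .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{l:pisot} applies to the point mass at the constant sequence~$(\tau)$. So $M$ is primitive, and its Perron--Frobenius eigenvectors $\bu$ and~$\bv$ have rationally independent coordinates. Let $\lambda$ be the dominant eigenvalue, and let $\cL$ be the language of~$\tau$. The lengths $|\tau^m(c)|$, $c\in\cA$, are comparable to~$\lambda^m$.

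We use the following observation twice. Let $W\in\cL$, and let $Y\subset X$ be clopen. Suppose that, for each occurrence of~$W$ in some fixed $\omega\in X$, the corresponding occurrence of $\tau^m(W)$ contains at least $K$ positions~$j$ with $\Sigma^j\tau^m(\omega)\in Y$. Since $W$ occurs with bounded gaps, unique ergodicity gives
\begin{equation}\label{e:freq}
\mu(Y)\ge c_WK\lambda^{-m},
\end{equation}
where $c_W>0$ depends only on $\tau$ and~$W$.

\smallskip\noindent\emph{Step 1.} Put $h_m(\bt)=\langle\bone,M^m\bt\rangle$ for $\bt\in\ZZ^d$. We claim that
\begin{equation}\label{e:rigid}
\lVert g\circ\Sigma^{h_m(\bt)}-g\rVert_{L^2}\to0\qquad(g\in L^2(\mu),\ \bt\in\ZZ^d).
\end{equation}
By pure discrete spectrum, we may assume that $g\circ\Sigma=\zeta g$ and $|g|=1$. We have to show that the even subadditive function $N(\bt)=\limsup_m|\zeta^{h_m(\bt)}-1|$ vanishes. By Lemma~\ref{l:return} with $\varepsilon=0$, it suffices to treat $\bt=\bl(r)$ for a return word~$r$, with first letter~$c$ say. Then $h=h_m(\bt)=|\tau^m(r)|$.

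Let $g'$ be a function of $\omega_{-k}\cdots\omega_k$, and let $Y_m$ be the set of~$\omega$ with $\omega_{i+h}=\omega_i$ for all $|i|\le k$. Apply~\eqref{e:freq} with $W=rc$ and $K=|\tau^m(c)|-2k$. This gives $\liminf_m\mu(Y_m)\ge\kappa$ for some $\kappa>0$ that does not depend on~$k$. Since $g'\circ\Sigma^h=g'$ on~$Y_m$, we have
\[
|\zeta^h-1|\,\mu(Y_m)=\int_{Y_m}|g\circ\Sigma^h-g|\,d\mu\le2\lVert g-g'\rVert_{L^1}.
\]
Thus $N(\bt)\le2\lVert g-g'\rVert_{L^1}/\kappa$, which can be made arbitrarily small.

\smallskip\noindent\emph{Step 2.} Fix $\bt\in\ZZ^d$ and write $h=h_m(\bt)$. We claim that the clopen sets
\[
Z_m=\{\omega\in X:\by_h(\omega)=M^m\bt,\ \omega_h=\omega_0\}
\]
satisfy $\mu(Z_m)\to1$. Let $\pi$ be the projection onto $\bone^\perp$ along~$\bu$. The function $\phi(\omega)=-\limsup_{j\to\infty}\pi\by_j(\omega)$, taken coordinatewise, is bounded by Lemma~\ref{l:cover}. It satisfies $\phi(\Sigma\omega)-\phi(\omega)=\pi\be_{\omega_0}$. The integer vector $\by_h(\omega)-M^m\bt$ lies in~$\bone^\perp$, so it equals
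\[
\phi(\Sigma^h\omega)-\phi(\omega)-\pi M^m\bt .
\]
By~\eqref{e:rigid} and $\pi M^m\bt\to\bzero$, this tends to~$\bzero$ in measure. Being an integer vector, it vanishes with probability tending to~$1$. The event $\omega_h=\omega_0$ is handled by applying~\eqref{e:rigid} to the indicator functions of the letters.

\smallskip\noindent\emph{Step 3.} We measure heights by~$\bv$. Suppose that $\langle\bv,\by'-\by-\be_a\rangle\ge0$. Then either $\by'=\by+\be_a$, or the inequality is strict and $M^m(\by'-\by-\be_a)$ is eventually positive by the Perron--Frobenius theorem. This is the first alternative, and the second is symmetric.

So assume that the height intervals of $s$ and~$s'$ meet in positive length. Heights scale by~$\lambda$ under~$M$. For some $\kappa'>0$ and all large~$m$, the broken line $\tau^m(s)$ therefore has at least $\kappa'\lambda^m$ segments~$s''$ whose height intervals lie within that of $\tau^m(s')$.

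Choose $W\in\cL$ containing $a$ and~$b$, and fix $\omega\in X$. There is $\bt\in\ZZ^d$ such that each occurrence of~$W$ gives a translate of the pair $(s,s'+\bt)$ in the broken line of~$\omega$. Consider one occurrence, and translate $s$ and~$s'$ so that the pair itself appears. Let $j$ be the position in $\tau^m(\omega)$ of one of the segments~$s''$. If $\Sigma^j\tau^m(\omega)\in Z_m$, then $s''+M^m\bt$ belongs to the broken line of $\tau^m(\omega)$. Because of its height, it belongs to $\tau^m(s'+\bt)=\tau^m(s')+M^m\bt$. Hence $s''\in\tau^m(s')$.

If $\tau^m(s)\cap\tau^m(s')=\emptyset$, then \eqref{e:freq} thus gives $\mu(X\setminus Z_m)\ge c_W\kappa'$. By Step~2, this is impossible for large~$m$.
\end{proof}

\subsection{Markov partitions for almost all sequences}
A \emph{periodic Pisot sequence} is a sequence $(\tau_n)\in\cS_d^\ZZ$ with a period~$q$ such that $\tau=\tau_{[0,q)}$ is Pisot. It has pure discrete spectrum if $\tau$ does. It has \emph{two-sided positive range} in $(D,\Sigma,\nu)$ if there is $\varepsilon>0$ with the following property. Whenever a measurable set $G\subset D$ depends only on the future $(\sigma_n)_{n\ge0}$ and $\nu(G)\ge1-\varepsilon$, we have
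\begin{equation}\label{e:range}
\nu\{\bsigma\in G:(\sigma_{-n},\dots,\sigma_{-1})=(\tau_0,\dots,\tau_{n-1})\}>0\qquad\text{for all }n\in\NN .
\end{equation}

\begin{theorem}\label{t:metric}
Let $(D,\Sigma,\nu)$, with $D\subset\cS_d^\ZZ$, be ergodic and satisfy the Pisot condition. Suppose that $D$ contains a periodic Pisot sequence with two-sided positive range and pure discrete spectrum. Then almost every $\bsigma\in D$ is two-sided primitive and satisfies the tiling condition with compact Rauzy fractals. Its mapping family~\eqref{eq:star} is eventually Anosov, $(\cP_n)$ is a generating nonstationary Markov partition, and the edge shift is a symbolic model.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:pisot} and Theorem~\ref{t:markov}, only the tiling condition remains to be proved. Let $\rho(\bsigma)$ be the supremum of $\dist(\bl(p),\RR\bu)$ over $p\in\bigcup_aW_0(a)$, and put
\[
\cK(\bsigma)=\{\bt\in\ZZ^d:\dist(\bt,\RR\bu)\le2\rho(\bsigma),\ \text{neither $\bt$ nor $-\bt$ is positive}\}.
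\]
This set depends only on the future of~$\bsigma$. It is almost surely finite, since $\rho(\bsigma)<\infty$ and $\bu$ is positive. If $(\bzero,a)$ and $(\bt,b)$ overlap at level~$0$, then their bases meet and their height intervals meet in positive length, so $\bt\in\cK(\bsigma)$.

Choose a finite set $\cK\subset\ZZ^d$ such that $G=\{\bsigma:\cK(\bsigma)\subset\cK\}$ has measure at least $1-\varepsilon$. Choose $m\ge1$ for which Proposition~\ref{p:coinc} holds for all pairs $(\bzero,a)$, $(\bt,b)$ with $\bt\in\cK$. By~\eqref{e:range}, the sequences $\bsigma\in G$ with $\sigma_{[-mq,0)}=\tau^m$ form a set of positive measure.

For these sequences, $\langle\bv_0,\bx\rangle=\langle\bv_{-mq},M_\tau^m\bx\rangle$. So the first two alternatives of Proposition~\ref{p:coinc} cannot hold for segments that overlap at level~$0$, and this level is synchronizing. By Proposition~\ref{p:volume}, the tiling condition holds on a set of positive measure. It is shift invariant, so it holds almost everywhere by ergodicity.
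\end{proof}

A \emph{substitution assignment} is a map $\varrho:\cM_d\to\cS_d$ such that $\varrho(M)$ has incidence matrix~$M$. For $D\subset\cM_d^\ZZ$, the matrix form of \cite[Theorem~E]{ABMST} is Theorem~\ref{t:metric} applied to $(\varrho(D),\Sigma,\varrho_*\nu)$.

\section{Markov partitions for accelerations}\label{sec:accel}

In this section we prove Theorem~C. We define one substitution assignment for all matrices and show that a single strongly contracting step produces a synchronizing level.

\begin{definition}[Cutting assignment]
For $M\in\cM_d$, let $i(M)$ be the first index at which $M\bone$ has its largest coordinate. Put $o_i=\frac14$ for $i=i(M)$ and $o_i=\frac12$ otherwise. Follow the straight segment from $\bzero$ to $M\be_b$, and write the letter~$i$ at each crossing of a hyperplane $x_i\in o_i+\ZZ$, listing simultaneous crossings in increasing order. The resulting word is $\varrho(M)(b)$.
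\end{definition}

This defines a substitution $\varrho(M)$ with incidence matrix~$M$. The hyperplanes are $\ZZ^d$-invariant. So the broken line $\varrho(M)(\by,b)$ records in the same way the crossings of the straight segment from $M\by$ to $M(\by+\be_b)$, and its vertices lie within distance~$1$ of that segment.

\begin{lemma}\label{l:cutting}
Let $\bM$ be two-sided primitive with generalized right and left eigenvectors. If $\Delta=\sum_{j\ge1}\delta(0,j)\le\frac1{100}$, then level~$1$ is synchronizing for $\bsigma=\varrho(\bM)$.
\end{lemma}

\begin{proof}
Normalize $\lVert\bu\rVert=1$, write $i=i(M_0)$, and consider the convex tube
\[
\cT=\{\bx\in\RR^d:\dist(\bx,\RR\bu)\le\tfrac1{20}\}.
\]
Each integer point of~$\cT$ is $\ge\bzero$ or $\le\bzero$. The vector $M_0\bone$ lies within $\frac1{100}$ of some~$\kappa\bu$, and its $i$-th coordinate is the largest and is at least~$1$. Hence $\kappa\ge\frac{99}{100}$ and $\kappa u_i\ge\kappa-\frac2{100}$, so $u_i>\frac9{10}$. It follows that
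\begin{equation}\label{e:tube}
\bx\in\cT,\ |x_i|\le\tfrac14\quad\Longrightarrow\quad
\lVert\bx\rVert\le\tfrac{10}9\big(\tfrac14+\tfrac1{20}\big)+\tfrac1{20}<\tfrac12 .
\end{equation}

If $(a,p,b)\in E_j$, then $\bl(p)$ lies within distance~$1$ of $\llbracket M_j\be_b\rrbracket$. Therefore $\dist(M_{[0,j)}\bl(p),\RR\bu)\le\delta(0,j)+\delta(0,j{+}1)$. By~\eqref{e:prefix}, the sets $M_0\cR_1(a)$ lie within $2\Delta$ of~$\RR\bu$.

Let two segments overlap at level~$1$. After a translation, they are $(\bzero,b)$ and $(\by,a)$ with $\langle\bv_1,\by\rangle\le0<\langle\bv_1,\by+\be_a\rangle$. Their bases meet, so $\dist(M_0\by,\RR\bu)\le4\Delta$. For either segment, the images $\bz,\bz'$ of its endpoints under~$M_0$ thus lie within $5\Delta$ of~$\RR\bu$, hence in~$\cT$. They satisfy $\langle\bv,\bz\rangle\le0<\langle\bv,\bz'\rangle$.

Since $\bv$ is positive, we get $\bz\le\bzero\le\bz'$ and $\bz'\ne\bzero$. By~\eqref{e:tube}, $z'_i\ge1$. So the straight segment from $\bz$ to~$\bz'$ crosses the hyperplane $x_i=\frac14$. By~\eqref{e:tube} again, all other coordinates lie in $(-\frac12,\frac12)$ at that moment. This crossing is therefore recorded as the segment $(\bzero,i)$, which thus belongs to both $\sigma_0(\bzero,b)$ and $\sigma_0(\by,a)$.
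\end{proof}

\begin{theorem}\label{t:accel}
Let $(D,\Sigma,\nu)$, with $D\subset\cM_d^\ZZ$, be ergodic and satisfy the Pisot condition. There is $q_0$ such that, for each $q\ge q_0$ and almost every $\bM\in D$, the sequence $\varrho(\bM_q)$ has all the properties listed in the conclusion of Theorem~\ref{t:metric}.
\end{theorem}

\begin{proof}
The sequence $\bM_q$ inherits properties (i) and~(iii) of Lemma~\ref{l:pisot} from~$\bM$, and the image of~$\nu$ under $\bM\mapsto\varrho(\bM_q)$ is shift invariant. By Proposition~\ref{p:volume} and Theorem~\ref{t:markov}, it suffices to find a synchronizing level almost surely. As $\Sigma^q$ need not be ergodic, we average over~$\Sigma$.

Let $G_c$ be the set of~$\bM$ with $\delta(0,n)\le e^{c-\beta n}$ for all $n\ge0$. By Lemma~\ref{l:pisot}, $\nu(G_c)\to1$ as $c\to\infty$. Fix $c$ so large that the nonnegative function
\[
g=(\beta+\log\lVert M_0\rVert)\,1_{D\setminus G_c}
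\]
has integral less than $\beta/2$. By Birkhoff's theorem, for each~$q$ and almost every~$\bM$, there is a multiple $k$ of~$q$ such that
\[
\sum_{j=k}^{k+q-1}g(\Sigma^j\bM)<\frac{\beta q}2 .
\]
Since $g\ge\beta$ outside~$G_c$, there is a first $t\in[k,k{+}q)$ with $\Sigma^t\bM\in G_c$. It satisfies $\log\lVert M_{[k,t)}\rVert+\beta(t-k)\le\beta q/2$. For $n\ge k+q$, we obtain
\[
\delta(k,n)\le\lVert M_{[k,t)}\rVert\,\delta(t,n)\le e^{c+\beta q/2-\beta(n-k)} .
\]
Hence
\[
\sum_{j\ge1}\delta(k,k{+}jq)\le\frac{e^{c-\beta q/2}}{1-e^{-\beta q}},
\]
which is at most $\frac1{100}$ for all $q$ beyond a bound~$q_0$ that depends only on $c$ and~$\beta$. By Lemma~\ref{l:cutting}, the level $k/q+1$ is then synchronizing for $\varrho(\bM_q)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The versions of Theorems~E and~F of \cite{ABMST} for continued fraction algorithms follow at once. Let $(X,F,A,\nu)$ be a positive ergodic algorithm that satisfies the Pisot condition. Its natural extension maps onto an ergodic shift of sequences of partial quotient matrices, with $M_n=\tr{A}(F^n\bx)$ for $n\ge0$. This shift has the same Lyapunov exponents. So Theorem~\ref{t:accel} gives generating Markov partitions for almost all orbits of the natural extension of~$F^q$, for each large~$q$.

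For $F$ itself, \cite{ABMST} assumes that $F$ maps null sets to null sets and that each substitution is determined by its matrix. It also assumes a periodic Pisot point~$\bx_0$ with pure discrete spectrum whose cylinders~$X_n$ of length~$n$ satisfy $\inf_n\nu(F^nX_n)>0$. Let $\varepsilon>0$ be smaller than this infimum. A set~$G$ as in~\eqref{e:range} corresponds to a set $G'\subset X$ with $\nu(G')\ge1-\varepsilon$. Then $F^n(X_n\cap F^{-n}G')=F^nX_n\cap G'$ has positive measure, and hence so does $X_n\cap F^{-n}G'$. This is~\eqref{e:range}, and Theorem~\ref{t:metric} applies.

We have not revisited the other parts of \cite{ABMST}, such as the local Pisot condition for single sequences, the induced rotations, or the verification of the hypotheses for the Brun algorithm.

\end{document}
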